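\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}%
  {\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
  \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
  \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
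\def\dashint{\Xint-}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Picard theorem for quasiregular values]{A short proof of the Picard theorem for quasiregular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Picard theorem for quasiregular values due to Kangasniemi and Onninen. It uses one Caccioppoli inequality and textbook facts about Sobolev functions, and bounds the number of exceptional values by $C(n)K^{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Quasiregular maps carry much of the geometric theory of holomorphic functions over to $\R^n$, $n \geq 2$. If $\Omega \subset \R^n$ is a domain and $K \geq 1$, a continuous map $f \in W^{1,n}_\loc(\Omega, \R^n)$ is called \emph{$K$-quasiregular} when $\abs{Df}^n \leq K J_f$ almost everywhere (a.e.), where $\abs{Df}$ is the operator norm and $J_f = \det Df$. Rickman \cite{Rickman} found the form that Picard's theorem takes for these maps.

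\begin{thm}[Rickman]\label{thm:Rickman}
The number of points omitted by a non-constant $K$-quasiregular map $f \colon \R^n \to \R^n$ is bounded in terms of $n$ and $K$.
\end{thm}

Kangasniemi and Onninen \cite{KO-Picard} discovered that the distortion has to be controlled only near the exceptional points. Given a measurable $\Sigma \colon \Omega \to [0, \infty)$, a point $y \in \R^n$ is a \emph{$(K, \Sigma)$-quasiregular value} of $f \in W^{1,n}_\loc(\Omega, \R^n)$ if
\begin{equation}\label{eq:QRvalue}
  \abs{Df}^n \leq K J_f + \abs{f - y}^n \Sigma \qquad \text{a.e.\ in } \Omega.
\end{equation}
The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.2]{KO-Picard}}]\label{thm:main}
For all $n \geq 2$ and $K \geq 1$ there is a positive integer $q = q(n, K)$ with the following property. If $\Sigma \in L^{1+\eps}(\R^n) \cap L^{1-\eps}(\R^n)$ for some $\eps \in (0,1)$, and $f \in W^{1,n}_\loc(\R^n, \R^n)$ is continuous, then fewer than $q$ points of $\partial f(\R^n)$ are $(K, \Sigma)$-quasiregular values of $f$.
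\end{thm}

Neither of the exponents $1 \pm \eps$ can be replaced by $1$; see \cite[Section 8]{KO-Picard}. We deduce Theorem \ref{thm:main} from two statements, and prove both in full.

\begin{thm}\label{thm:omitted}
There is a constant $C_* = C_*(n) \geq 2$ with the following property. Let $K$, $\Sigma$ and $f$ be as in Theorem \ref{thm:main}. If $f$ omits $q \geq C_* K^{n+1}$ distinct $(K, \Sigma)$-quasiregular values $y_1, \dots, y_q$, then $\log \abs{f - y_k}$ is bounded on $\R^n$ for some $k$.
\end{thm}

\begin{prop}\label{prop:open}
Let $\Omega \subset \R^n$ be a domain, and let $f \in W^{1,n}_\loc(\Omega, \R^n)$ be continuous and non-constant. If $y \in f(\Omega)$ is a $(K, \Sigma)$-quasiregular value of $f$, where $\Sigma \in L^{1+\eps}_\loc(\Omega)$ for some $\eps > 0$, then $y$ is an interior point of $f(\Omega)$.
\end{prop}

Proposition \ref{prop:open} is part of the single-point Reshetnyak theorem \cite[Theorem 1.2]{KO-Reshetnyak}, which is quoted without proof in \cite{KO-Picard}. Since we include a proof, our argument depends on no earlier theorem about quasiregular maps or quasiregular values. It gives $q(n,K) \leq C(n) K^{n+1}$, whereas the proof in \cite{KO-Picard} gives $C(n) K^{n(n-1)}$.

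\subsection{Background on proofs of the Picard theorem}

Rickman proved Theorem \ref{thm:Rickman} by means of moduli of path families. Eremenko and Lewis \cite{Eremenko-Lewis, Lewis-Picard} gave proofs based on Harnack's inequality. Bonk and Poggi-Corradini \cite{BPC} then found a proof that combines Caccioppoli inequalities and capacity estimates with a special $n$-subharmonic potential on the sphere.

The proof of Theorem \ref{thm:main} in \cite{KO-Picard} adapts this last method. The capacity estimates require unbounded components of superlevel sets, and under \eqref{eq:QRvalue} these sets may have bounded components. This is handled there by degree theory and a ``pseudosupremum''. Maps of finite spherical energy need a second argument, which uses a further case distinction, Gehring's lemma, a logarithmic integrability result from \cite{KO-Corrigendum}, and chains of balls.

Recently Kangasniemi and Zhu \cite{KZ} proved a Great Picard theorem which, like Theorem \ref{thm:omitted}, is stated for omitted quasiregular values. It implies Theorem \ref{thm:main}, but its proof follows the strategy of \cite{KO-Picard} and reduces the finite energy case to that paper. We know of no other proof of Theorem \ref{thm:main}.

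\subsection{Other versions of Theorem \ref{thm:main}}

Let $\sigma$ denote the spherical distance. A point $w \in \Sph^n$ is a \emph{spherical $(K, \Sigma)$-quasiregular value} of a map $h \in W^{1,n}_\loc(\R^n, \Sph^n)$ if $\abs{Dh}^n \leq K J_h + \sigma^n(h, w) \Sigma$ a.e. The spherical and planar theorems \cite[Theorems 1.4 and 1.6]{KO-Picard} follow quickly from the results above.

\begin{cor}\label{cor:versions}
Let $K$, $\Sigma$ and $q$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
  \item A continuous map $h \in W^{1,n}_\loc(\R^n, \Sph^n)$ has at most $q$ spherical $(K, \Sigma)$-quasiregular values in $\partial h(\R^n)$.
  \item If $n = 2$, then one may take $q = 2$.
\end{enumerate}
\end{cor}

\subsection{Main ideas of the proof}

We keep the outline of \cite{Rickman, BPC, KO-Picard}: many omitted values force the spherical energy $\mu$ of $f$ to grow from a ball $B$ to the ball $4B$ faster than a measure can. As in \cite{Eremenko-Lewis}, we use the functions $v_k = (-\log \abs{f - y_k} - T)^+$, which are positive on disjoint sets when $T$ is large. As in \cite{KO-Picard}, we work directly with \eqref{eq:QRvalue}.

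The first simplification is to use volume in place of capacity, and integral means in place of suprema. In any ball, one of the sets $\{v_k > 0\}$ takes up at most a fraction $1/q$ of the volume. For this $k$, two uses of a Caccioppoli inequality and one of the Sobolev--Poincar\'e inequality give
\[
  \mu(B) \leq C(n) K^{n+1} q^{-1} \mu(4B) + C,
\]
with $C$ independent of $B$. The shape of $\{v_k > 0\}$ plays no role, so the problem of bounded components does not arise. Bounding a mean of a truncated function by a measure, on a ball where its support is small, is in the spirit of Kilpel\"ainen and Mal\'y \cite{Kilpelainen-Maly}. The same estimates lead to $\abs{Df}/\abs{f - y_k} \in L^n(\R^n)$ for some $k$, with no division into cases.

The second simplification is a direct proof that $\abs{Df}/\abs{f - y_k}$ then lies in $L^p(\R^n)$ for some $p < n$. This route was proposed in \cite{KO-Heterogeneous}, but the argument there has a gap, and \cite{KO-Corrigendum} and \cite[Section 6.3]{KO-Picard} use a weaker logarithmic estimate instead. Like those papers, we apply Lipschitz truncation in the manner of Lewis \cite{Lewis-weak} and of Faraco and Zhong \cite{Faraco-Zhong}. We remove the maximal function from the resulting inequality before integrating over the truncation level, and the term to be absorbed is then finite. With $p < n$ available, a standard level set iteration replaces Gehring's lemma and the chains of balls. The same iteration also yields Proposition \ref{prop:open}.

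\subsection{The structure of this paper}

Section \ref{sect:prelim} lists the facts on Sobolev functions that we use, and Section \ref{sect:caccioppoli} contains the Caccioppoli inequality. The volume argument is in Section \ref{sect:growth}. Theorem \ref{thm:omitted} is proved in Section \ref{sect:omitted}, Proposition \ref{prop:open} and Theorem \ref{thm:main} in Section \ref{sect:main}, and Corollary \ref{cor:versions} in Section \ref{sect:versions}.

\section{Preliminaries on Sobolev functions}\label{sect:prelim}

We write $X \lesssim_n Y$ if $X \leq C(n) Y$. Lebesgue measure is denoted by $\abs{E}$, a barred integral is a mean value, and $t^+ = \max(t, 0)$. If $B = \B^n(x, r)$, then $sB = \B^n(x, sr)$.

The gradients of two Sobolev functions agree a.e.\ on the set where the functions agree. If $\psi \colon \R \to \R$ is Lipschitz and piecewise $C^1$ with finitely many corners, then $\nabla (\psi \circ w) = \psi'(w) \nabla w$ a.e. At a corner, $\psi'$ always means the left derivative. We also use the following standard facts; see e.g.\ \cite{Hajlasz-Koskela, Maly-Ziemer}.

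\begin{itemize}
  \item[(S1)] (Sobolev) If $w \in W^{1,1}(\R^n)$, then $\norm{w}_{L^{n/(n-1)}} \lesssim_n \norm{\nabla w}_{L^1}$. If $1 < p < n$, $w \in W^{1,p}_\loc(\R^n)$ and $\abs{\nabla w} \in L^p(\R^n)$, then $w - w_\infty \in L^{np/(n-p)}(\R^n)$ for some constant $w_\infty$.
  \item[(S2)] (Sobolev--Poincar\'e) If $w \in W^{1,n}(B)$ vanishes on at least half of the ball $B$, then $\norm{w}_{L^n(B)} \lesssim_n \norm{\nabla w}_{L^{n/2}(B)}$.
  \item[(S3)] (Morrey on spheres) If $w \in W^{1,n}(\B^n(x_0, R))$ is continuous, then for a.e.\ $r \in (0, R)$ the sphere $S_r = \partial \B^n(x_0, r)$ satisfies $(\osc_{S_r} w)^n \lesssim_n r \int_{S_r} \abs{\nabla w}^n$.
  \item[(S4)] (Maximal function) For a non-negative $H \in L^1_\loc(\R^n)$, the Hardy--Littlewood maximal function satisfies $H \leq MH$ a.e., and
  \[
    \lambda \abs{\{MH > 2\lambda\}} \lesssim_n \int_{\{H > \lambda\}} H \qquad \text{for } \lambda > 0.
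  \]
  If $w \in W^{1,1}_\loc(\R^n)$ is continuous and $\abs{\nabla w} \leq H$, then $w$ is $C(n)\lambda$-Lipschitz on the set $\{MH \leq 2\lambda\}$.
\end{itemize}

The next lemma is the level set iteration of De Giorgi and Stampacchia; compare \cite{Stampacchia}.

\begin{lemma}\label{lem:iteration}
Let $\Sigma \in L^{1+\eps}(\R^n)$ with $\eps > 0$. Let $w \in W^{1,1}(\R^n)$ be continuous and non-negative, with $\abs{\{w > 0\}} \leq m_0 \in (0, \infty)$ and
\[
  \int_{\{w > t\}} \abs{\nabla w}^n \leq \int_{\{w > t\}} \Sigma \qquad \text{for all } t \geq 0.
\]
Then $w$ is bounded by a constant depending only on $n$, $\eps$, $m_0$ and $\norm{\Sigma}_{L^{1+\eps}}$.
\end{lemma}
\begin{proof}
Put $m(t) = \abs{\{w > t\}}$ and $\gamma = \eps/(n + n\eps)$. For $s > 0$, (S1) applied to $(w - t)^+$ and two uses of H\"older's inequality give
\[
  s\, m(t+s)^{\frac{n-1}{n}} \leq C(n)\, m(t)^{\frac{n-1}{n}} \biggl( \int_{\{w > t\}} \Sigma \biggr)^{\frac1n} \leq b\, m(t)^{\frac{n-1}{n} + \gamma},
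\]
where $b > 0$ depends only on $n$ and $\norm{\Sigma}_{L^{1+\eps}}$. Let $s_j = 2b (2^{-j} m_0)^\gamma$. Then $m(t) \leq 2^{-j} m_0$ implies $m(t + s_j) \leq 2^{-j-1} m_0$. Induction from $t = 0$ shows that $w \leq \sum_{j \geq 0} s_j < \infty$.
\end{proof}

\section{The logarithmic singularity and a Caccioppoli inequality}\label{sect:caccioppoli}

Let $f \in W^{1,n}_\loc(\Omega, \R^n)$ be continuous and let $y \in \R^n$. On the open set $\Omega_y = \{f \neq y\}$ we define
\begin{equation}\label{eq:ugV}
  u = \log \frac{1}{\abs{f - y}}, \qquad g = \frac{\abs{Df}}{\abs{f - y}}, \qquad V = -(\adj Df) \frac{f - y}{\abs{f - y}^n}.
\end{equation}
The adjugate matrix satisfies $Df \adj Df = J_f I$ and $\abs{\adj Df} \leq \abs{Df}^{n-1}$. Hence
\begin{equation}\label{eq:structure}
  \abs{\nabla u} \leq g, \qquad \abs{V} \leq g^{n-1}, \qquad V \cdot \nabla u = \frac{J_f}{\abs{f - y}^n}.
\end{equation}
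The field $V$ is divergence free, in the sense that
\begin{equation}\label{eq:divfree}
  \int V \cdot \nabla \phi = 0 \quad \text{for all } \phi \in W^{1,n}(\Omega_y) \text{ with compact support in } \Omega_y.
\end{equation}
For smooth $f$ this follows from the Piola identity $\diver((\adj Df) X(f)) = (\diver X)(f) J_f$, since $X(z) = (z-y)/\abs{z-y}^n$ is divergence free. In general, the mollifications of $f$ converge uniformly and in $W^{1,n}$ near the support of $\phi$, so their fields converge to $V$ in $L^{n/(n-1)}$ there.

If $y$ is a $(K, \Sigma)$-quasiregular value of $f$, then \eqref{eq:QRvalue} becomes
\begin{equation}\label{eq:coercive}
  g^n \leq K\, V \cdot \nabla u + \Sigma \qquad \text{a.e.\ in } \Omega_y.
\end{equation}

\begin{lemma}\label{lem:Caccioppoli}
Let $y$ be a $(K, \Sigma)$-quasiregular value of $f$, with $\Sigma \in L^1_\loc(\Omega)$. Let $\psi \colon \R \to \R$ be Lipschitz and piecewise $C^1$ with finitely many corners, and let $\psi = 0$ wherever $\psi' = 0$. Suppose that $y \notin f(\Omega)$, or that $\psi(t) = 0$ for all large $t$. Then for every ball $B$ with $\overline{2B} \subset \Omega$,
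\begin{multline*}
  \int_B \abs{\psi'(u)} g^n \lesssim_n K^n \dashint_{2B} \frac{\abs{\psi(u)}^n}{\abs{\psi'(u)}^{n-1}} \\
  + K \int_{2B \cap \{\psi'(u) < 0\}} \abs{\psi'(u)} g^n + \int_{2B} \abs{\psi'(u)} \Sigma.
\end{multline*}
Here $0/0 = 0$, and all integrands are taken to be zero on $f^{-1}\{y\}$.
\end{lemma}
\begin{proof}
Choose $\eta \in C_0^\infty(2B)$ with $0 \leq \eta \leq 1$, $\eta = 1$ on $B$, and $\abs{\nabla \eta}^n \lesssim_n \abs{2B}^{-1}$. We abbreviate $\psi(u)$ and $\psi'(u)$ to $\psi$ and $\psi'$. Multiply \eqref{eq:coercive} by $\eta^n \abs{\psi'}$ and integrate. Since $V \cdot \nabla u \leq g^n$, we get
\[
  \int \eta^n \abs{\psi'} g^n \leq K \int \eta^n \psi'\, V \cdot \nabla u + 2K \int_{\{\psi' < 0\}} \eta^n \abs{\psi'} g^n + \int \eta^n \abs{\psi'} \Sigma.
\]
Under either assumption, $\eta^n \psi$ and $\eta^n \psi'$ vanish outside a compact subset of $\Omega_y$. So these integrals are finite, and \eqref{eq:divfree} applies to $\phi = \eta^n \psi$. Together with Young's inequality, it gives
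\begin{align*}
  K \int \eta^n \psi'\, V \cdot \nabla u &\leq nK \int \eta^{n-1} \abs{\nabla \eta} \abs{\psi} g^{n-1} \\
  &\leq \frac{n-1}{n} \int \eta^n \abs{\psi'} g^n + \frac{(nK)^n}{n} \int \abs{\nabla \eta}^n \frac{\abs{\psi}^n}{\abs{\psi'}^{n-1}}.
\end{align*}
We absorb the first term into the left side of the previous estimate.
\end{proof}

\section{Growth estimates from small superlevel sets}\label{sect:growth}

In this section, $f \in W^{1,n}_\loc(\R^n, \R^n)$ is continuous, and we only assume $\Sigma \in L^1(\R^n)$. Define a locally finite measure by
\[
  \mu(E) = \int_E \frac{\abs{Df}^n}{(1 + \abs{f})^{2n}}.
\]
Suppose that $f$ omits a point $y$ with $\abs{y} \leq 1$. In the notation \eqref{eq:ugV} we have $e^{-\abs{u}} g = \abs{Df} / \max(1, \abs{f - y})^2$, and this maximum lies between $(1 + \abs{f})/3$ and $1 + \abs{f}$. Therefore
\begin{equation}\label{eq:mu}
  \mu(E) \leq \int_E e^{-n\abs{u}} g^n \leq 9^n \mu(E).
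\end{equation}
The constants do not depend on $y$, so $\mu$ links the different omitted values. The following lemma is the main step of the paper.

\begin{lemma}\label{lem:thin}
There is $c = c(n) \in (0,1)$ with the following property. Let $y$ be an omitted $(K, \Sigma)$-quasiregular value of $f$ with $\abs{y} \leq 1$. Let $T \geq 0$, $v = (u - T)^+$ and $C_0 = K^n e^{n^2 T} + \norm{\Sigma}_{L^1}$. If $0 < \delta \leq cK^{-n}$ and $B$ is a ball with
\[
  \abs{4B \cap \{v > 0\}} \leq \delta \abs{4B},
\]
then
\begin{align}
  \dashint_{2B} v^n &\lesssim_n \bigl(K\mu(4B) + C_0\bigr)^{\frac{n}{n-1}}, \label{eq:mean} \\
  \mu(B) &\lesssim_n K^{n+1} \delta\, \mu(4B) + C_0. \label{eq:inflation}
\end{align}
\end{lemma}
\begin{proof}
The constant $c \leq 2^{-n-1}$ is fixed below, and until then no implicit constant depends on it. Define $\Lambda \geq 1$ by
\[
  c \Lambda^{n-1} = K \mu(4B) + C_0.
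\]
Let $A(t) = \int_{-\infty}^t e^{-n\abs{s}} \dd s$. Then $0 < A \leq 2/n \leq 1$ and $A(T) \geq 1/n$. Since $A(t) = e^{nt}/n$ for $t \leq 0$, we also have
\begin{equation}\label{eq:A}
  A(t)^n / A'(t)^{n-1} \leq e^{n^2 T} \qquad \text{for } t \leq T.
\end{equation}

We first apply Lemma \ref{lem:Caccioppoli} on the ball $2B$, with
\[
  \psi(t) = \begin{cases} -A(t), & t \leq T, \\ -A(T) \Lambda^{n-1} (\Lambda + t - T)^{1-n}, & t > T. \end{cases}
\]
Here $\abs{\psi'} \leq 2$. For $t \leq T$ we have $\psi'(t) = -e^{-n\abs{t}}$, while for $t > T$,
\[
  \psi'(t) \geq \frac{\Lambda^{n-1}}{2(\Lambda + t - T)^n} \qquad \text{and} \qquad \frac{\abs{\psi(t)}^n}{\psi'(t)^{n-1}} = \frac{A(T) \Lambda^{n-1}}{(n-1)^{n-1}} \leq \Lambda^{n-1}.
\]
Using \eqref{eq:mu} and \eqref{eq:A} on the set $\{u \leq T\}$, we obtain
\begin{equation}\label{eq:logenergy}
  \int_{2B} \frac{\abs{\nabla v}^n}{(\Lambda + v)^n} \lesssim_n K^n \delta + \frac{K\mu(4B) + C_0}{\Lambda^{n-1}} \leq 2c.
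\end{equation}

The set $U = 2B \cap \{v > 0\}$ satisfies $\abs{U} \leq 2^n \delta \abs{2B} \leq \abs{2B}/2$. By (S2), H\"older's inequality and \eqref{eq:logenergy},
\[
  \norm{v}_{L^n(U)} \lesssim_n \norm{\nabla v}_{L^{n/2}(U)} \lesssim_n c^{\frac1n} \norm{\Lambda + v}_{L^n(U)} \leq c^{\frac1n} \bigl( \Lambda \abs{U}^{\frac1n} + \norm{v}_{L^n(U)} \bigr).
\]
The last norm is finite because $v$ is continuous. We now fix $c = c(n)$ so small that this term can be absorbed. The result is
\begin{equation}\label{eq:smallmean}
  \dashint_{2B} v^n \lesssim_n \delta \Lambda^n,
\end{equation}
which implies \eqref{eq:mean}.

Next we apply Lemma \ref{lem:Caccioppoli} on $B$, with $\psi(t) = A(t) + (t - T)^+/\Lambda$. This time $e^{-n\abs{t}} \leq \psi'(t) \leq 2$ for all $t$, and $\psi(t)^n/\psi'(t)^{n-1} \leq (\Lambda + t - T)^n/\Lambda$ for $t > T$. By \eqref{eq:mu}, \eqref{eq:A} and \eqref{eq:smallmean},
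\[
  \mu(B) \lesssim_n \frac{K^n}{\Lambda \abs{2B}} \int_U (\Lambda + v)^n + C_0 \lesssim_n K^n \delta \Lambda^{n-1} + C_0.
\]
As $K^n \delta \leq c$, the definition of $\Lambda$ turns this into \eqref{eq:inflation}.
\end{proof}

We combine this with a covering argument. It is Rickman's hunting lemma \cite[Lemma 2.1]{BPC}, in the form of an absorption argument as in Simon \cite{Simon}.

\begin{prop}\label{prop:means}
There is $C_* = C_*(n) \geq 2$ with the following property. If $f$ omits $q \geq C_* K^{n+1}$ distinct $(K, \Sigma)$-quasiregular values $y_1, \dots, y_q$, then for some $k$ the function $u = -\log\abs{f - y_k}$ satisfies
\begin{equation}\label{eq:liminf}
  \liminf_{R \to \infty} \dashint_{\B^n(0,R)} (u^+)^n < \infty.
\end{equation}
\end{prop}
\begin{proof}
Multiplying $f$ and all $y_k$ by the same positive number affects neither \eqref{eq:QRvalue} nor \eqref{eq:liminf}, so we may assume that $\abs{y_k} \leq 1$ for all $k$. Choose $T \geq 0$ so that the balls $\B^n(y_k, e^{-T})$ are pairwise disjoint, and put $v_k = (-\log\abs{f - y_k} - T)^+$. The sets $\{v_k > 0\}$ are then pairwise disjoint. Hence for every ball $B$ there is an index $k = k(B)$ with $\abs{4B \cap \{v_k > 0\}} \leq \abs{4B}/q$.

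Let $D = D(n)$ be such that any ball of radius $4r$ can be covered by $D$ balls of radius $r/2$ centered in it. If $C_*(n)$ is large enough, then Lemma \ref{lem:thin} applies with $\delta = 1/q$, and \eqref{eq:inflation} gives
\[
  \mu(B) \leq \frac{\mu(4B)}{2D} + C(n) C_0 \qquad \text{for every ball } B.
\]
Fix $R > 0$, and let $S < \infty$ be the supremum of $\mu(B)$ over all balls with $8B \subset \B^n(0, 8R)$. For such a ball $B$, each of the $D$ balls $B'$ that cover $4B$ satisfies $8B' \subset 8B$, and so $\mu(4B) \leq DS$. It follows that $S \leq S/2 + C(n)C_0$, whence $\mu(\B^n(0,R)) \leq S \leq 2C(n)C_0$. Thus $\mu(\R^n) < \infty$.

By \eqref{eq:mean}, the mean of $v_{k(B)}^n$ over $2B$ is now bounded independently of $B$. Some index $k$ equals $k(\B^n(0,j))$ for infinitely many integers $j$. For this index $u^+ \leq v_k + T$, and \eqref{eq:liminf} follows.
\end{proof}

\section{The proof of Theorem \ref{thm:omitted}}\label{sect:omitted}

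We show that \eqref{eq:liminf} forces $u$ to be bounded. In the three lemmas below, $f \in W^{1,n}_\loc(\R^n, \R^n)$ is continuous, $\Sigma \in L^1(\R^n)$, the point $y$ is an omitted $(K, \Sigma)$-quasiregular value of $f$, and $u$, $g$, $V$ are given by \eqref{eq:ugV}.

\subsection{Finite energy}

The use of vanishing Jacobian integrals over level sets in this step comes from \cite[Section 5]{KO-Heterogeneous}.

\begin{lemma}\label{lem:global}
Let $\phi \in W^{1,n}_\loc(\R^n)$, with $\abs{\nabla \phi} \in L^n(\R^n)$ and $g \in L^n(\{\phi \neq 0\})$. Then $\int_{\R^n} V \cdot \nabla \phi = 0$. Consequently, if $t \in \R$, $U$ is one of the sets $\{u > t\}$ and $\{u < t\}$, and $g \in L^n(U)$, then
\begin{equation}\label{eq:level}
  \int_U g^n \leq \int_U \Sigma.
\end{equation}
\end{lemma}
\begin{proof}
By H\"older's inequality, $V \cdot \nabla \phi$ is integrable. By truncation and dominated convergence, we may therefore assume that $\phi$ is bounded. Fix $\eta \in C_0^\infty(\R^n)$ with $\eta = 1$ on $\B^n(0,1)$, and put $\eta_R(x) = \eta(x/R)$. Applying \eqref{eq:divfree} to $\eta_R \phi$, we get
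\[
  \biggl\lvert \int \eta_R V \cdot \nabla \phi \biggr\rvert \leq \norm{\phi}_{L^\infty} \norm{\nabla \eta}_{L^n} \biggl( \int_{\{\phi \neq 0\} \setminus \B^n(0,R)} g^n \biggr)^{\frac{n-1}{n}}.
\]
Letting $R \to \infty$ proves the first claim. With $\phi = (u - t)^+$ or $\phi = (t - u)^+$, it gives $\int_U V \cdot \nabla u = 0$, and \eqref{eq:level} follows from \eqref{eq:coercive}.
\end{proof}

\begin{lemma}\label{lem:energy}
If \eqref{eq:liminf} holds, then $\int_{\R^n} g^n \leq \int_{\R^n} \Sigma$.
\end{lemma}
\begin{proof}
Let $t \in \R$. Lemma \ref{lem:Caccioppoli} with $\psi(s) = (s - t)^+$ gives
\[
  \int_{\B^n(0,R/2) \cap \{u > t\}} g^n \lesssim_n K^n \dashint_{\B^n(0,R)} (u^+ + \abs{t})^n + \norm{\Sigma}_{L^1}.
\]
By \eqref{eq:liminf}, we have $g \in L^n(\{u > t\})$. Now use \eqref{eq:level} and let $t \to -\infty$.
\end{proof}

\begin{rem}
For $\Sigma \equiv 0$, Proposition \ref{prop:means} and Lemma \ref{lem:energy} give $Df = 0$ a.e. Theorem \ref{thm:Rickman} is thus already proved at this point.
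\end{rem}

\subsection{Lower integrability}

The next lemma is the only place where the condition $\Sigma \in L^{1-\eps}(\R^n)$ is needed, apart from ensuring that $\Sigma \in L^1(\R^n)$.

\begin{lemma}\label{lem:lower}
If $g \in L^n(\R^n)$ and $\Sigma \in L^1(\R^n) \cap L^{1-\eps}(\R^n)$ with $\eps \in (0,1)$, then $g \in L^p(\R^n)$ for some $p \in (1, n)$.
\end{lemma}
\begin{proof}
Let $H = \max(g, \Sigma^{1/n}) \in L^n(\R^n)$. By \eqref{eq:coercive}, $H^n \leq K V \cdot \nabla u + 2\Sigma$. Fix $\lambda > 0$ and put $E = \{MH > 2\lambda\}$. By (S4), the set $E$ has finite measure, and
\begin{equation}\label{eq:badset}
  \int_E H^{n-1} \leq \lambda^{n-1} \abs{E} + \int_{\{H > \lambda\}} H^{n-1} \lesssim_n \int_{\{H > \lambda\}} H^{n-1}.
\end{equation}
By (S4) and McShane's extension theorem, there is a $C(n)\lambda$-Lipschitz function $\phi$ on $\R^n$ that equals $u$ outside $E$. Then $\nabla \phi = \nabla u$ a.e.\ outside $E$. So $\abs{\nabla \phi} \in L^n(\R^n)$, and Lemma \ref{lem:global} applies to $\phi$. Since also $\Sigma \leq (2\lambda)^n$ a.e.\ outside $E$, we obtain
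\begin{align*}
  \int_{\R^n \setminus E} H^n &\leq -K \int_E V \cdot \nabla \phi + 2 \int_{\R^n \setminus E} \Sigma \\
  &\lesssim_n K \lambda \int_E H^{n-1} + \lambda^{n\eps} \int_{\R^n} \Sigma^{1-\eps}.
\end{align*}
On $E \cap \{H \leq \lambda\}$ we have $H^n \leq \lambda H^{n-1}$. Hence \eqref{eq:badset} yields
\begin{equation}\label{eq:distribution}
  \int_{\{H \leq \lambda\}} H^n \leq C_1 \lambda \int_{\{H > \lambda\}} H^{n-1} + C_2 \lambda^{n\eps},
\end{equation}
where $C_1$ and $C_2$ do not depend on $\lambda$.

Choose $0 < \alpha < \min(1, n\eps)$ so that $C_1 \alpha/(1 - \alpha) \leq 1/2$. For $\tau \in (0,1)$, put
\[
  I_\tau = \int_{\{H > \tau\}} H^{n-\alpha} \leq \tau^{-\alpha} \int_{\R^n} H^n < \infty.
\]
Multiply \eqref{eq:distribution} by $\alpha \lambda^{-1-\alpha}$, integrate over $\lambda \in (\tau, 1)$, and use Fubini's theorem. The left side is at least
\[
  \int_{\{\tau < H \leq 1\}} (H^{n-\alpha} - H^n) \geq \int_{\{H > \tau\}} (H^{n-\alpha} - H^n) \geq I_\tau - \int_{\R^n} H^n.
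\]
The right side is at most
\[
  C_1 \alpha \int_{\{H > \tau\}} H^{n-1} \biggl( \int_0^{H} \lambda^{-\alpha} \dd \lambda \biggr) + \frac{C_2 \alpha}{n\eps - \alpha} \leq \frac{I_\tau}{2} + \frac{C_2 \alpha}{n\eps - \alpha}.
\]
Thus $I_\tau$ stays bounded as $\tau \to 0$, and the claim holds with $p = n - \alpha$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:omitted}]
Since $\Sigma \leq \Sigma^{1-\eps} + \Sigma^{1+\eps}$, we have $\Sigma \in L^1(\R^n)$. Take $C_*$ and $k$ from Proposition \ref{prop:means}, and let $y = y_k$. By Lemmas \ref{lem:energy} and \ref{lem:lower}, we have $\abs{\nabla u} \leq g \in L^n(\R^n) \cap L^p(\R^n)$ for some $p \in (1,n)$. By (S1), there is a constant $u_\infty$ with $u - u_\infty \in L^{np/(n-p)}(\R^n)$.

Let $w$ be either of the functions $(\pm(u - u_\infty) - 1)^+$. The set $\{w > 0\}$ has finite measure, and so $w \in W^{1,1}(\R^n)$ by H\"older's inequality. By \eqref{eq:level}, the function $w$ satisfies the assumptions of Lemma \ref{lem:iteration}. Both choices of $w$ are therefore bounded, and so is $u = -\log\abs{f - y_k}$.
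\end{proof}

\section{The proof of Proposition \ref{prop:open} and Theorem \ref{thm:main}}\label{sect:main}

The first step below is the $\log\log$-estimate known from proofs of Reshetnyak's theorem; compare \cite{Onninen-Zhong, KO-Reshetnyak}. In the second step, we avoid degree theory by moving the singularity to a nearby omitted point.

\begin{proof}[Proof of Proposition \ref{prop:open}]
We may assume that $y = 0$. Since $\Omega$ is connected and $f$ is non-constant, the set $f^{-1}\{0\}$ has a boundary point $x_0 \in \Omega$. Choose $B = \B^n(x_0, R)$ so that $\overline{2B} \subset \Omega$ and $\abs{f} < 1/e$ on $2B$. In the notation \eqref{eq:ugV}, with $u = \infty$ on $f^{-1}\{0\}$, we then have $u > 1$ on $2B$.

\emph{Step 1: some sphere $S_r = \partial \B^n(x_0, r)$ with $0 < r < R$ contains no zero of $f$.} For an integer $N \geq 2$, let $\psi(t) = N^{1-n} - \min(t, N)^{1-n}$ for $t \geq 1$, and extend $\psi$ to $t < 1$ with slope one. On $(1, N]$ we have $\psi'(t) = (n-1)t^{-n}$ and $\abs{\psi}^n \leq (\psi')^{n-1}$. Lemma \ref{lem:Caccioppoli} gives
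\[
  \int_{B \cap \{u \leq N\}} \frac{g^n}{u^n} \lesssim_n K^n + \int_{2B} \Sigma.
\]
Hence the function $\rho = g/u$, extended by zero to $f^{-1}\{0\}$, lies in $L^n(B)$. The functions $\ell_N = \log \min(u, N)$ are continuous, belong to $W^{1,n}(B)$, and satisfy $\abs{\nabla \ell_N} \leq \rho$.

The radii $r \in (0, R)$ for which $f \not\equiv 0$ on $S_r$ form a non-empty open set. By (S3), this set contains an $r$ with $\sup_N \osc_{S_r} \ell_N < \infty$. As $N \to \infty$, the functions $\ell_N$ stay bounded at each point where $f \neq 0$, and tend to infinity at each zero of $f$. So $f$ has no zero on $S_r$.

\emph{Step 2: omitted points stay away from $0$.} Let $B' = \B^n(x_0, r)$, and choose $a > 0$ with $\abs{f} \geq 2a$ on $\partial B'$. Suppose that $z \notin f(\Omega)$ and $\abs{z} < a$, and note that $z \neq 0$. Let $u_z$ and $V_z$ be given by \eqref{eq:ugV} with $z$ in place of $y$. Define
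\[
  w = \biggl( \log \frac{a}{\max(\abs{f - z}, \abs{z})} \biggr)^+ \quad \text{in } B', \qquad w = 0 \quad \text{in } \R^n \setminus B'.
\]
As $\abs{f - z} > a$ on $\partial B'$, this is a continuous function in $W^{1,n}(\R^n)$ with compact support in $B'$.

At a.e.\ point where $\nabla w \neq 0$, we have $\nabla w = \nabla u_z$ and $\abs{f - z} > \abs{z}$, and hence $\abs{f} \leq 2\abs{f - z}$. Dividing \eqref{eq:QRvalue} by $\abs{f - z}^n$ at these points and using \eqref{eq:structure}, we find that
\[
  \abs{\nabla w}^n \leq K\, V_z \cdot \nabla w + 2^n \Sigma \qquad \text{a.e.\ in } B'.
\]
For $t \geq 0$, the integral of $V_z \cdot \nabla w$ over $\{w > t\}$ is zero, by \eqref{eq:divfree} with $\phi = (w - t)^+$. Thus Lemma \ref{lem:iteration} applies with $m_0 = \abs{B'}$ and with $2^n \Sigma \chi_{B'}$ in place of $\Sigma$. It gives $\log(a/\abs{z}) = w(x_0) \leq C$, where $C > 0$ does not depend on $z$. Therefore $\B^n(0, ae^{-C}) \subset f(\Omega)$.
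\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q = \lceil C_* K^{n+1} \rceil \geq 2$, and suppose that $y_1, \dots, y_q \in \partial f(\R^n)$ are distinct $(K, \Sigma)$-quasiregular values of $f$. Then $f$ is non-constant, and by Proposition \ref{prop:open} it omits every $y_k$. By Theorem \ref{thm:omitted}, some $\abs{f - y_k}$ has a positive lower bound. This contradicts $y_k \in \partial f(\R^n)$.
\end{proof}

\section{The spherical and planar cases}\label{sect:versions}

Both reductions below are taken from \cite[Sections 3 and 7]{KO-Picard}. In the planar one, Theorem \ref{thm:omitted} removes the need for the Beltrami equation and the argument principle.

\begin{proof}[Proof of Corollary \ref{cor:versions}]
(1) Suppose that $w_0, \dots, w_q \in \partial h(\R^n)$ are distinct spherical $(K, \Sigma)$-quasiregular values of $h$. Let $P$ be an orientation-preserving stereographic projection from a point $p \in \Sph^n$, and put $f = P \circ h$ on $\{h \neq p\}$. Since $P$ is conformal,
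\begin{equation}\label{eq:stereo}
  \abs{Df}^n \leq K J_f + 2^{-n} (1 + \abs{f}^2)^n \min_k \sigma^n(h, w_k)\, \Sigma.
\end{equation}
The formula for the chordal distance gives, for $w \neq p$,
\[
  \sigma(h, w) \leq \frac{\pi \abs{f - P(w)}}{(1 + \abs{f}^2)^{1/2}}, \qquad \sigma(h, p) \leq \frac{\pi}{(1 + \abs{f}^2)^{1/2}}.
\]

Suppose first that $h$ attains $w_0$, and take $p = -w_0$. On a small ball around a boundary point of $h^{-1}\{w_0\}$, the map $f$ is defined, bounded and non-constant. By \eqref{eq:stereo}, it has there a $(K, C\Sigma)$-quasiregular value at $P(w_0)$. Proposition \ref{prop:open} then contradicts $w_0 \in \partial h(\R^n)$.

So $h$ omits $w_0$, and the choice $p = w_0$ defines $f$ on all of $\R^n$. For $k \geq 1$, the triangle inequality gives
\[
  \min\bigl(\sigma(h, w_0), \sigma(h, w_k)\bigr) \leq \frac{2 \sigma(h, w_0) \sigma(h, w_k)}{\sigma(w_0, w_k)} \leq \frac{2\pi^2}{\sigma(w_0, w_k)} \cdot \frac{\abs{f - P(w_k)}}{1 + \abs{f}^2}.
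\]
By \eqref{eq:stereo}, the points $P(w_1), \dots, P(w_q) \in \partial f(\R^n)$ are $(K, C\Sigma)$-quasiregular values of $f$ for some constant $C$. This contradicts Theorem \ref{thm:main}.

(2) Suppose that a continuous $f \in W^{1,2}_\loc(\C, \C)$ has two $(K, \Sigma)$-quasiregular values in $\partial f(\C)$. After a complex affine change of the target, they are $0$ and $1$. Both are omitted, by Proposition \ref{prop:open}. Hence $f = e^F$, where $F \in W^{1,2}_\loc(\C, \C)$ is continuous and omits $2\pi i \Z$. We divide the two inequalities \eqref{eq:QRvalue} by $\abs{f}^2$, and use that $\min(1, \abs{1 - e^{-\zeta}}) \leq 2\abs{\zeta}$ for $\zeta \in \C$. For every $k \in \Z$, this gives
\[
  \abs{DF}^2 \leq K J_F + \min\bigl(1, \abs{1 - e^{-F}}\bigr)^2 \Sigma \leq K J_F + 4 \abs{F - 2\pi i k}^2 \Sigma.
\]
Thus $F$ omits infinitely many $(K, 4\Sigma)$-quasiregular values, and it is bounded by Theorem \ref{thm:omitted}. Then $\abs{f}$ has a positive lower bound, which contradicts $0 \in \partial f(\C)$.
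\end{proof}

\end{document}
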